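\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}
\title{Nonlinear Large Deviations: Beyond Sub-Gaussian Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the laws on $[0,\infty)$ for which the mean field approximation gives the upper tail of every bounded degree polynomial with nonnegative coefficients in i.i.d.\ variables. Apart from point masses, they are exactly the laws that have all moments finite and are not sub-Gaussian. For these laws, which include the exponential, Poisson and lognormal distributions, no complexity condition on the polynomial is needed, and the approximation is uniform in the coefficients and the number of variables. As applications, we find the speed and the rate of the upper tail for the weighted count of every fixed graph under Weibull-type edge weights of every shape, and we treat weighted arithmetic progressions.
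\end{abstract}

\section{Introduction}

A large deviation of a sum of i.i.d.\ variables is usually produced by a change of measure that keeps the variables independent. With light tails one tilts all the summands \cite{DZ}, and with stretched exponential tails one makes a single summand large \cite{Nag}. The theory of nonlinear large deviations, started by Chatterjee and Dembo \cite{CD}, asks when independence can also be kept for a nonlinear function $f$. Their sufficient condition, for Bernoulli variables, is that the gradient of $f$ has low complexity. Other measures of complexity were introduced by Eldan \cite{El}, Austin \cite{Aus}, Augeri \cite{Au1,Au2} and Cook and Dembo \cite{CoD}, and Yan \cite{Yan} carried the theory to general compactly supported variables. For Bernoulli polynomials with nonnegative coefficients, Harel, Mousset and Samotij \cite{HMS} replaced low complexity by a condition called entropic stability. Such conditions have to be checked for each $f$. They cannot be dropped, since the mean field prediction can fail even for subgraph counts \cite{HMS,CHMS}.

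Less is known for unbounded variables. Lata{\l}a and {\L}ochowski \cite{LL} and Meller \cite{Me} estimate the moments and tails of general positive chaoses, but only up to constant factors. Augeri \cite{Au0} obtains exact rates under the densities proportional to $e^{-|x|^\alpha}$, $\alpha\le2$, for functions satisfying suitable approximation hypotheses. Exact rates are also known in structured models, such as those of \cite{BCCD,GHN,MBDM}.

In this paper we show that for polynomials with nonnegative coefficients the conditions on $f$ can be replaced by a condition on the law of the variables, and we find the necessary and sufficient one. The Gaussian tail is the dividing line. Roughly speaking, independence fails only when some pairs of variables interact strongly. Raising both members of a pair to height $x$ multiplies their contribution by $x^2$. If this costs $o(x^2)$, it is cheaper than creating correlations.

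\subsection{The main result}

Let $\mu$ be a probability measure on $[0,\infty)$ that is not a point mass, and let $X=(X_1,\dots,X_n)\sim\mu^n$. Write $\cP_d$ for the set of polynomials, in any number of variables, with nonnegative coefficients and degree at most $d$. They need not be multilinear. Set
\[
J(x):=-\log\mu([x,\infty)),\qquad \psi_f(u):=-\log\P(f(X)\ge u).
\]
With $D(\cdot\|\cdot)$ the Kullback--Leibler divergence, we have
\begin{equation}\label{exact}
\psi_f(u)=\inf\{D(Q\|\mu^n):Q(f\ge u)=1\},
\end{equation}
and for every probability measure $Q$ and event $E$,
\begin{equation}\label{change}
Q(E)\log\frac1{\mu^n(E)}\le D(Q\|\mu^n)+\log2.
\end{equation}
The mean field approximation restricts \eqref{exact} to product measures. By \eqref{change}, any product measure that makes the upper tail likely gives a lower bound on its probability. The question is whether the best such bound is sharp.

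\begin{definition}\label{def}
We call $\mu$ a mean field law if for all $d\ge1$ and $\eps\in(0,1)$ there is $C=C(\mu,d,\eps)$ with the following property. For all $n$, $f\in\cP_d$ and $u>0$ with $\psi_f(u)<\infty$, some product measure $\nu=\nu_1\times\dots\times\nu_n$ satisfies
\begin{equation}\label{mf}
\nu\big(f\ge(1-\eps)u\big)\ge1-\eps\qquad\text{and}\qquad D(\nu\|\mu^n)\le(1+\eps)\psi_f(u)+C.
\end{equation}
\end{definition}

Recall that $\mu$ is sub-Gaussian if $\E e^{\lambda X_1^2}<\infty$ for some $\lambda>0$.

\begin{theorem}\label{main}
The measure $\mu$ is a mean field law if and only if all its moments are finite and it is not sub-Gaussian. Equivalently,
\[
\lim_{x\to\infty}\frac{J(x)}{\log x}=\infty\qquad\text{and}\qquad\liminf_{x\to\infty}\frac{J(x)}{x^2}=0.
\]
\end{theorem}

No regularity of the tail is assumed. The law $\mu$ is fixed, so the theorem does not address laws that change with $n$, such as sparse Bernoulli variables. The sign condition on the coefficients is used throughout the proof.

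\subsection{Applications}

We give three applications. In all of them we rescale so that $\E X_1=1$, and we write $\Lambda^*(y):=\sup_\lambda\{\lambda y-\log\E e^{\lambda X_1}\}$.

\subsubsection{A deterministic formula for multilinear polynomials}

For multilinear $f$, the optimization over measures reduces to one over vectors. We distinguish two cases.
\begin{itemize}
\item[(a)] $\E e^{\lambda X_1}<\infty$ for some $\lambda>0$, and $\Lambda^*(y)/J(y)\to1$ as $y\to\infty$. Here we set $I:=\Lambda^*$.
\item[(b)] $\E e^{\lambda X_1}=\infty$ for all $\lambda>0$. Here we set $I(1):=0$ and $I(y):=J(y)$ for $y>1$.
\end{itemize}
Define
\[
\Phi_f(u):=\inf\Big\{\sum_{i=1}^nI(y_i):\ y\in[1,\infty)^n,\ f(y)\ge u\Big\}.
\]

\begin{theorem}\label{formula}
Let $\mu$ be a mean field law satisfying (a) or (b). For all $d$ and $\eps\in(0,1)$ there is $C$ such that, for every multilinear $f\in\cP_d$ and every $u>0$,
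\[
(1-\eps)\,\Phi_f((1-\eps)u)-C\ \le\ \psi_f(u)\ \le\ (1+\eps)\,\Phi_f((1+\eps)u)+C.
\]
\end{theorem}

Case (a) covers the exponential, gamma, geometric and Poisson laws, and Weibull laws of shape in $[1,2)$. Case (b) covers lognormal laws and Weibull laws of shape below $1$. Since $f$ is arbitrary, the theorem applies to weighted subgraph counts in any host graph or hypergraph.

\subsubsection{Subgraph counts with unbounded edge weights}

Assume that
\begin{equation}\label{weibull}
J(x)\sim cx^\alpha\quad\text{as }x\to\infty,\qquad\text{for some }c,\alpha>0.
\end{equation}
Put i.i.d.\ weights of law $\mu$ on the edges of the complete graph on $[N]$. Let $H$ be a fixed graph on $[k]$ without isolated vertices, with edge set $E$ and maximum degree $\Delta$. Its weighted density is
\[
T(x):=\frac{(N-k)!}{N!}\sum_{\varphi:[k]\hookrightarrow[N]}\ \prod_{uv\in E}x_{\varphi(u)\varphi(v)},
\]
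where the sum is over injective maps. Thus $\E T(X)=1$. The upper tail has speed $N^2$ for Bernoulli weights \cite{CV}, and for triangles with uniform weights \cite{Yan}. Under \eqref{weibull} this speed persists exactly when $\alpha\ge\Delta$.

Suppose that $\alpha<\Delta$. For $S\subset[k]$, let $e(S)$ and $\partial(S)$ count the edges of $H$ with two ends and with exactly one end in $S$, respectively, and put
\[
\gamma_S(s):=s\,e(S)+(s-1)_+\,\partial(S)-\alpha|S|.
\]
The function $\max_{S\ne\varnothing}\gamma_S$ is continuous, negative at $0$, positive at $2$, and strictly increasing once it is nonnegative. Let $s\in(0,2)$ be its zero, and let $\cS:=\{S\ne\varnothing:\gamma_S(s)=0\}$.

A \emph{template} is a pair $(A,\pi)$, where $A$ is a symmetric nonnegative $r\times r$ matrix and $\pi$ is a probability measure on $[0,\infty)^r$, for some $r\ge1$. It describes $r$ special vertices. The matrix gives the rescaled weights among them, and $\pi$ gives the rescaled weights joining them to a typical vertex. Define
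\[
P(A,\pi):=\sum_{S\in\cS}\ \sum_{\varphi:S\hookrightarrow[r]}\ \prod_{\substack{uv\in E\\u,v\in S}}A_{\varphi(u)\varphi(v)}\prod_{v\notin S}\int\prod_{\substack{u\in S\\uv\in E}}g_{\varphi(u)}\,d\pi(g),
\]
\[
\cost(A,\pi):=c\sum_{i<j}A_{ij}^\alpha+
\begin{cases}
0\text{ if }\pi=\delta_{(1,\dots,1)},\ \ \infty\text{ otherwise},&s<1,\\
D(\pi\|\mu^r),&s=1,\\
c\int\sum_ig_i^\alpha\,d\pi(g),&s>1.
\end{cases}
\]
For a symmetric function $W$ on $[0,1]^2$, let $t_H(W):=\int\prod_{uv\in E}W(x_u,x_v)\,dx$.

\begin{theorem}\label{graphs}
Assume \eqref{weibull} and fix $\delta>0$. If $\alpha\ge\Delta$, then
\begin{equation}\label{dense}
\lim_{N\to\infty}\frac{\psi_T(1+\delta)}{N^2}=\inf\Big\{\frac12\int\Lambda^*(W):\ W\ge1\text{ symmetric and bounded},\ t_H(W)\ge1+\delta\Big\}.
\end{equation}
If $\alpha<\Delta$, then
\begin{equation}\label{local}
\lim_{N\to\infty}\frac{\psi_T(1+\delta)}{N^s}=\inf\{\cost(A,\pi):P(A,\pi)\ge\delta\}.
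\end{equation}
In both cases the limit is positive and finite.
\end{theorem}

The two parts of a template play the roles of the cliques and hubs of sparse Erd\H{o}s--R\'enyi graphs \cite{BGLZ}. If $H$ is connected and regular and $\alpha<\Delta$, then $s=2\alpha/\Delta$ and $\cS=\{[k]\}$, so only $A$ matters. If $H$ is a star and $1<\alpha<\Delta$, then $s=1+\alpha/\Delta$ and only $\pi$ matters.

\subsubsection{Weighted arithmetic progressions}

Fix $k\ge3$. For a finitely supported $h:\mathbb Z\to[0,\infty)$, let
\[
U(h):=\sum_{a\in\mathbb Z,\,b\ge1}\ \prod_{l=0}^{k-1}h(a+lb),\qquad\kappa:=\sup_{h\ne0}\frac{U(h)}{(\sum_ah(a)^\alpha)^{k/\alpha}}.
\]
We regard $X$ as a function on $\mathbb Z$ that vanishes outside $[n]$.

\begin{theorem}\label{aps}
Assume \eqref{weibull} with $\alpha<k/2$, and fix $\delta>0$. Then $0<\kappa\le1$, and as $n\to\infty$,
\[
-\log\P\big(U(X)\ge(1+\delta)\E U(X)\big)=(c+o(1))\Big(\frac{\delta\,\E U(X)}{\kappa}\Big)^{\alpha/k}.
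\]
\end{theorem}

Section \ref{outline} outlines the proof of Theorem \ref{main} and identifies the ideas taken from earlier work. The proof is in Section \ref{proof}, and the applications are proved in Section \ref{apps}.

\section{Proof Outline of Theorem \ref{main}}\label{outline}

Necessity follows from two examples. For sufficiency, let $t=\psi_f(u)$ be large, fix a large constant $L$, and call a coordinate a \emph{jump} if it is at least $L$.

(1) Outside an event of probability $e^{-2t}$, if $f(X)\ge u$ then some $O(t)$ coordinates already raise the conditional mean of $f$ to nearly $u$. This is the moment argument of Janson, Oleszkiewicz and Ruci\'nski \cite{JOR}, in the form given in \cite{HMS}. It does not need boundedness.

(2) We select the relevant jumps by maximizing a penalized conditional mean. They resemble the cores of \cite{HMS}, where a bound on the number of cores is a hypothesis. Here the bound is automatic. If we list the jumps from the largest down, a jump of height $x$ has only $O(tx^{2d})$ possible positions, while its probability is smaller than any power of $1/x$. We may therefore fix a single deterministic configuration of jumps.

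(3) Given that configuration, only $O(t)$ other variables matter, and they can be truncated at $L$. This leaves a problem with compact support, as in \cite{Yan}, whose dimension is comparable to $t$.

(4) If no $t$ pairs of these variables carry a noticeable share of $f$, then conditioning on a small random set of coordinates yields a suitable product measure. Conditioning of this kind goes back to \cite{Mo,RT}. It was used for mean field bounds in \cite{JKR} and for lower tails in \cite{KS}.

(5) Otherwise we raise about $\eps t/J(x)$ of those pairs to height $x$. This costs at most $\eps t$ and produces a conditional mean of order at least $ux^2/J(x)$, which exceeds $u$ for a suitable $x$. Only this step uses that $\mu$ is not sub-Gaussian.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The necessity part of Theorem \ref{main}}

\paragraph{Laws with an infinite moment.}
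Here $a:=\liminf J(x)/\log x<\infty$. Fix an integer $d>10a$ and put $x':=xe^{-J(x)/d}$. We claim that $J(x')\ge0.9J(x)$ for arbitrarily large $x$. Suppose that this fails for all $x\ge x_0$, where $J(x_0)>0$. Iterating $x\mapsto x'$ until we fall below $x_0$ gives $\log x\le\log x_0+10J(x)/d$, which contradicts $d>10a$.

Take such an $x$, write $J=J(x)$, and let
\[
n=\lfloor e^{0.3J}\rfloor,\qquad f=\sum_{i\le n}x_i^d,\qquad u=x^d,\qquad\eps=e^{-6}.
\]
The event $\{\max_iX_i\ge x\}$ shows that $\psi_f(u)\le0.7J+O(1)$. For large $x$, the event $\{f\ge(1-\eps)u\}$ forces $\max_iX_i\ge x'$. So if $\nu$ satisfies the first condition in \eqref{mf}, the numbers $p_i=\nu_i([x',\infty))$ satisfy $\prod_i(1-p_i)\le e^{-6}$. With $q=\mu([x',\infty))\le e^{-0.9J}$, we have $D(\nu_i\|\mu)\ge p_i\log(p_i/eq)$.

If some $p_i\ge0.9$, then $D(\nu\|\mu^n)\ge0.81J-O(1)$. Otherwise $1-p_i\ge e^{-3p_i}$ for all $i$, so $p:=\sum_ip_i\ge2$. By convexity, $D(\nu\|\mu^n)\ge p\log(p/enq)\ge1.2J-O(1)$. In both cases \eqref{mf} fails for large $x$.

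\paragraph{Sub-Gaussian laws.}
Rescale so that $\E X_1=1$, and let $\sigma^2>0$ be the variance. Take $f=\sum_{i\le N}x_{2i-1}x_{2i}$, $u=(1+\delta)N$ and $\eps=\delta^2$. The product $X_1X_2$ has variance $2\sigma^2+\sigma^4$ and a finite exponential moment. By Cram\'er's theorem,
\begin{equation}\label{cramer}
\lim_{N\to\infty}\frac{\psi_f(u)}N=\frac{\delta^2}{4\sigma^2+2\sigma^4}+O(\delta^3).
\end{equation}
Let $\Lambda_0(\lambda)=\log\E e^{\lambda(X_1-1)}$. Since $\mu$ is sub-Gaussian, $\Lambda^*(y)\ge b(y-1)^2$ for some $b>0$. For small $\lambda>0$, put $\gamma=1-\lambda/(2b)$. Then
\begin{align*}
\lambda(yy'-1)&\le\lambda(y-1)+\lambda(y'-1)+\frac\lambda{2b}\big(\Lambda^*(y)+\Lambda^*(y')\big)\\
&\le\Lambda^*(y)+\Lambda^*(y')+2\gamma\Lambda_0(\lambda/\gamma).
\end{align*}
Apply this to the means $y_i$ of a product measure $\nu$ of finite divergence, and use $\Lambda^*(y_i)\le D(\nu_i\|\mu)$. We get
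\[
D(\nu\|\mu^{2N})\ge\lambda(\E_\nu f-N)-2N\gamma\Lambda_0(\lambda/\gamma).
\]
The first condition in \eqref{mf} implies $\E_\nu f\ge(1-\eps)^2u$. Taking $\lambda=\delta/(2\sigma^2)$ gives $D(\nu\|\mu^{2N})/N\ge\delta^2/(4\sigma^2)-O(\delta^3)$. By \eqref{cramer}, this violates \eqref{mf} when $\delta$ is small and $N$ is large. \qed

\subsection{The sufficiency part of Theorem \ref{main}}

Until Section \ref{finish}, we assume only that $\mu$ has unbounded support, all moments finite, and mean $1$. Constants may depend on $\mu,d,\eps,L$, but never on $f,n,u,t$. Put $m:=\|X_1\|_{2d}$, so that $1\le\E X_1^j\le m^j$ for $1\le j\le2d$. Let $\mu_x$ be $\mu$ conditioned on $[x,\infty)$, so that $D(\mu_x\|\mu)=J(x)$.

For $B\subset[n]$, let $F(x_B)$ be the expectation of $f$ when the variables in $B$ are fixed at $x_B$ and the others have law $\mu$. The contribution of a monomial to $F(x_B)$ is called its \emph{weight}. Let $F_i(x_B)$ be the total weight of the monomials containing variable $i$. For $i\ne j$, let $F_{ij}(x_B)$ be that of the monomials containing both $i$ and $j$. We use three elementary facts.
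\begin{itemize}
\item[(F1)] $\sum_iF_i\le dF$ and $\sum_{i\ne j}F_{ij}\le d^2F$.
\item[(F2)] Fixing further variables at values at most $\lambda$, where $\lambda\ge1$, multiplies each weight by at most $\lambda^d$.
\item[(F3)] Fixing a further variable at a value $x\ge m$ multiplies the weight of each monomial containing it by at least $x/m$.
\end{itemize}
A \emph{profile} is a family $h=(h_i)_{i\in B}$ of positive numbers. Its support is $B$ and its cost is $J(h):=\sum_{i\in B}J(h_i)$.

\subsubsection{Two preliminary lemmas}

\begin{lemma}\label{seed}
For $f\in\cP_d$, $u,v>0$ and an integer $q\ge1$,
\[
\P\big(f(X)\ge u,\text{ and }F(X_S)<v\text{ for all }|S|\le dq\big)\le(v/u)^q.
\]
\end{lemma}

\begin{proof}
Let $\chi_B$ be the indicator that $F(X_S)<v$ for all $S\subset B$. Put
\[
M_j:=\sum\E\big[g_1(X)\cdots g_j(X)\,\chi_{B_j}\big].
\]
The sum is over $j$-tuples of monomials of $f$, with their coefficients, and $B_j$ is the set of variables in $g_1,\dots,g_j$. In $M_{j+1}$, bound $\chi_{B_{j+1}}$ by $\chi_{B_j}$, sum over $g_{j+1}$, and condition on $X_{B_j}$. This gives $M_{j+1}\le vM_j$, so $M_q\le v^q$. The expectation of $f^q$ on the event in question is at most $M_q$, and Markov's inequality finishes the proof.
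\end{proof}

\begin{lemma}\label{conc}
Let $g\in\cP_d$ and $L\ge1$, and let $Z_i\ge0$ be independent with $\|Z_i\|_{2d}\le L$. There is a set of at most $C(d,\eps,L)$ indices such that, if $Z'$ is obtained from $Z$ by setting these coordinates to $L$, then
\[
\P\big(g(Z')\ge\E g(Z)-\eps g(\mathbf 1)\big)\ge1-\eps,\qquad\text{where }\mathbf 1=(1,\dots,1).
\]
\end{lemma}

\begin{proof}
Assume $g\ne0$. Let $g_i$ be the sum of the coefficients of the monomials containing $i$. Take the indices with $g_i\ge\tau g(\mathbf 1)$, of which there are at most $d/\tau$. Then $\E g(Z')\ge\E g(Z)$. Two monomials in $Z'$ are independent unless they share one of the remaining indices, so $\operatorname{Var}g(Z')\le L^{2d}\tau d\,g(\mathbf 1)^2$. Choose $\tau=\eps^3/(dL^{2d})$ and apply Chebyshev's inequality.
\end{proof}

Given a profile $h$, apply Lemma \ref{conc} to $g=f(h,\cdot)$ with $Z=X$ and $L=m$, and note that $g(\mathbf 1)\le F(h)$. Use the law $\mu_{h_i}$ on the support of $h$, the law $\mu_m$ on the exceptional indices, and $\mu$ elsewhere. Since $f$ is increasing, the resulting product measure satisfies
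\begin{equation}\label{plant}
\nu\big(f\ge(1-\eps)F(h)\big)\ge1-\eps,\qquad D(\nu\|\mu^n)\le J(h)+C.
\end{equation}
This $\nu$ is $\mu^n$ conditioned on an event of probability at least $e^{-J(h)-C}$. Hence, after enlarging $C$,
\begin{equation}\label{plant2}
\psi_f\big((1-\eps)F(h)\big)\le J(h)+C.
\end{equation}

\subsubsection{Reduction to bounded variables}

Write $\bar x_i:=\min(x_i,L)$.

\begin{proposition}\label{reduce}
Let $\eps\in(0,1/10)$ and let $L$ be large enough in terms of $\mu,d,\eps$. There is $C$ such that the following holds whenever $f\in\cP_d$, $u>0$ and $t\ge\max(\psi_f(u),C)$. There are a profile $h$ with values at least $L$ and a set $V$ disjoint from its support such that $|V|\le Ct$ and
\begin{equation}\label{budget}
J(h)+\log\frac1p\le(1+3\eps)t,\qquad\text{where }p:=\P\big(F(h,\bar X_V)\ge(1-3\eps)u\big).
\end{equation}
Moreover, either $V=\varnothing$ or $F(h)<u$.
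\end{proposition}

\begin{proof}
Take $L\ge2m$ and set
\[
q=\lceil2t/\eps\rceil,\qquad K=\frac{4dt}\eps\ge t+dq,\qquad\theta=\frac{\eps}{10L^dK},\qquad\lambda_j=Le^{j\eps/d}\quad(j\ge0).
\]
For $x\in[0,\infty)^n$, let $B=B(x)$ maximize $e^{-\theta|B|}F(x_B)$ among subsets of $\{i:x_i\ge L\}$, with ties broken in a fixed order. Let $h(x)$ be $x_B$ with each entry rounded down to the nearest $\lambda_j$. Rounding divides each weight by at most $e^\eps\le2$. Let $\mathcal H$ be the countable set of all profiles $h(x)$.

\emph{Step 1: counting profiles.} Let $h=h(x)$, and let $h^{>j}$ consist of its entries larger than $\lambda_j$. Suppose that $h_i=\lambda_j$. By (F2), the maximality of $B$, and (F3),
\[
2\lambda_{j+1}^dF_i(h^{>j})\ge F_i(x_B)\ge F(x_B)-F(x_{B\setminus\{i\}})\ge\frac\theta2F(x_B)\ge\frac\theta2F(h^{>j}).
\]
By (F1), the positions at which $h$ equals $\lambda_j$ lie in a set determined by $h^{>j}$, of size at most $n_j:=4d\lambda_{j+1}^d/\theta$. Sum over these positions one level at a time, starting with $j=0$. (First restrict to profiles with values at most $\lambda_M$, and then let $M\to\infty$.) We obtain
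\begin{equation}\label{kraft}
\sum_{h\in\mathcal H}e^{-\eps J(h)}\le\prod_{j\ge0}\big(1+e^{-\eps J(\lambda_j)}\big)^{n_j}\le\exp\Big(\frac{160d^2t}{\eps^2}\,L^d\sum_{j\ge0}\lambda_{j+1}^de^{-\eps J(\lambda_j)}\Big)\le e^{\eps t}.
\end{equation}
The last inequality holds for large $L$, because $e^{-\eps J(x)}\le x^{-2d-1}$ for large $x$.

\emph{Step 2: the contribution of one profile.} Fix $h\in\mathcal H$, with support $B$. If $F(h)\ge u$, let $V=\varnothing$. Otherwise let
\[
V=\{i\notin B:F_i(h)\ge\theta F(h)\},
\]
so that $|V|\le d/\theta=40d^2L^dt/\eps^2$. Define $p=p(h)$ as in \eqref{budget}. We claim that
\begin{equation}\label{one}
\P(f(X)\ge u,\ h(X)=h)\le e^{-J(h)}\big(p(h)+2e^{-2t}\big).
\end{equation}
The event $h(X)=h$ implies $X_B\ge h$, which has probability $e^{-J(h)}$. This proves the claim if $F(h)\ge u$, so assume that $F(h)<u$.

Let $E_1$ be the event that more than $t$ coordinates in $V$ are at least $L$. For large $L$ its probability is at most $(e|V|e^{-J(L)}/t)^t\le e^{-2t}$. Let $E_2$ be the event that $f(X)\ge u$ and $F(X_{B\cup V\cup S})<(1-\eps)u$ for all $|S|\le dq$. By Lemma \ref{seed}, its conditional probability given $X_{B\cup V}$ is at most $(1-\eps)^q\le e^{-2t}$. Both $E_1$ and the event defining $p$ are independent of $X_B$. It therefore suffices to show that $F(h,\bar x_V)\ge(1-3\eps)u$ whenever $f(x)\ge u$, $h(x)=h$ and $x\notin E_1\cup E_2$.

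For such an $x$, choose $S$ disjoint from $B\cup V$ with $|S|\le dq$ and $F(x_{B\cup V\cup S})\ge(1-\eps)u$. Let $B'=\{i\in V\cup S:x_i\ge L\}$, so that $|B'|\le K$. We split the monomials into three classes and bound their weights in $F(x_{B\cup V\cup S})$.

First consider those that meet $B'$, and let $w$ be their total weight in $F(x_{B\cup B'})$. By (F3) and the maximality of $B$,
\[
w/2\le F(x_{B\cup B'})-F(x_B)\le(e^{\theta K}-1)F(x_B)\le4\theta Ku.
\]
By (F2), this class contributes at most $8L^d\theta Ku$. Next, those that avoid $B'$ and meet $S$ contribute at most $L^d\sum_{i\in S}F_i(x_B)\le2L^d\theta Ku$, since $S$ is disjoint from $V$. The remaining ones contribute at most $F(x_B,\bar x_V)\le e^\eps F(h,\bar x_V)$. As $10L^d\theta K=\eps$, we conclude that
\[
F(h,\bar x_V)\ge e^{-\eps}(1-2\eps)u\ge(1-3\eps)u.
\]
This proves \eqref{one}.

\emph{Step 3: choosing the profile.} Sum \eqref{one} over $\mathcal H$ and use \eqref{kraft}:
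\[
e^{-t}\le e^{\eps t}\Big(\sup_{h\in\mathcal H}e^{-(1-\eps)J(h)}p(h)+2e^{-2t}\Big).
\]
For large $t$, some $h$ thus has $(1-\eps)J(h)+\log(1/p(h))\le(1+\eps)t+\log3$. This implies \eqref{budget}.
\end{proof}

\subsubsection{The construction of the product measure}

\begin{lemma}\label{pin}
Let $G\in\cP_d$ be a polynomial in variables indexed by $V$. Put $w=G(L,\dots,L)$, and let $w_{ij}$ be the part of $w$ coming from monomials that contain both $i$ and $j$. Let $Q$ be a probability measure under which $G(\bar X)\ge v$ almost surely. For every integer $M\ge1$ and $\gamma\in(0,1)$, there is a random product measure $\nu$ with
\begin{align}
\E D(\nu\|\mu^V)&\le D(Q\|\mu^V)+M\gamma|V|J(L),\label{pin1}\\
\E\big(v-\E_\nu G(\bar X)\big)_+&\le\frac{dw}{\sqrt M}+d\gamma^{-d/2}\sum_{i}\Big(\sum_{j\ne i}w_{ij}^2\Big)^{1/2}.\label{pin2}
\end{align}
\end{lemma}

\begin{proof}
Let $X\sim Q$. Independently, let $S_1,S_2,\dots$ be independent subsets of $V$, each containing every index independently with probability $\gamma$. Put $U_r=S_1\cup\dots\cup S_r$, and let $\mathcal F_r$ be generated by $S_1,\dots,S_r$ and $X_{U_r}$. For $1\le l\le d$, set
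\[
Z_{il}=(\bar X_i/L)^l\in[0,1],\qquad z^r_{il}=\E[Z_{il}\mid\mathcal F_r].
\]
Write $G(\bar X)=g(Z)$, where each monomial of $g$ contains at most one variable $Z_{il}$ for each $i$. The coefficients of $g$ sum to $w$. Let $b_{il}$ be the sum of the coefficients of the monomials containing $Z_{il}$, so that $\sum_{i,l}b_{il}\le dw$. By orthogonality of martingale increments, $\sum_{r<M}\E|z_{il}^{r+1}-z_{il}^r|\le\sqrt M$. We can therefore fix $r<M$ with
\begin{equation}\label{increment}
\sum_{i,l}b_{il}\,\E|z_{il}^{r+1}-z_{il}^r|\le dw/\sqrt M.
\end{equation}
Let $\nu_i=\mu_L$ for $i\in U_r$, and let $\nu_i$ be the conditional law of $X_i$ given $\mathcal F_r$ for $i\notin U_r$. The chain rule and the superadditivity of the divergence from a product measure give \eqref{pin1}. Also $\E_\nu G(\bar X)\ge g(z^r)$, while $\E[g(Z)\mid\mathcal F_r]\ge v$. So the left side of \eqref{pin2} is at most $\E\big|\E[g(Z)-g(z^r)\mid\mathcal F_r]\big|$.

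Order $V$ and change one index at a time. This gives
\[
g(Z)-g(z^r)=\sum_{i,l}(Z_{il}-z_{il}^r)P_{il},
\]
where $P_{il}\in[0,b_{il}]$ is $\partial g/\partial Z_{il}$, evaluated at $Z$ for indices before $i$ and at $z^r$ for indices after $i$. Form $\widetilde P_{il}$ by multiplying each monomial of $P_{il}$ by $\prod_j\gamma^{-1}1\{j\in S_{r+1}\}$, where $j$ runs over the indices of that monomial. Then $\widetilde P_{il}$ is $\mathcal F_{r+1}$-measurable. Given $X$ and $S_1,\dots,S_r$, it has mean $P_{il}$ and variance at most $\gamma^{-d}\sum_{j\ne i}w_{ij}^2$, since only monomials with a common index are correlated. Conditional expectation is the best $L^2$ approximation, so $\widehat P_{il}:=\E[P_{il}\mid\mathcal F_{r+1}]$ satisfies
\[
\E|P_{il}-\widehat P_{il}|\le\gamma^{-d/2}\Big(\sum_{j\ne i}w_{ij}^2\Big)^{1/2}.
\]
Finally, $0\le\widehat P_{il}\le b_{il}$ and
\[
\E[(Z_{il}-z_{il}^r)\widehat P_{il}\mid\mathcal F_r]=\E[(z_{il}^{r+1}-z_{il}^r)\widehat P_{il}\mid\mathcal F_r].
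\]
Summing over $i,l$ and using \eqref{increment} proves \eqref{pin2}.
\end{proof}

For $h$ and $V$ from Proposition \ref{reduce}, define
\begin{equation}\label{R}
R:=\max\Big\{\sum_{\{i,j\}\in\Pi}F_{ij}(h):\ \Pi\text{ is a set of at most }t\text{ pairs in }V\Big\}.
\end{equation}

\begin{proposition}\label{light}
In the setting of Proposition \ref{reduce}, there are constants $\eta>0$ and $C'$ with the following property. If $t\ge C'$ and $R\le\eta u$, then some product measure $\nu$ satisfies
\begin{equation}\label{goal}
\nu\big(f\ge(1-5\eps)u\big)\ge1-\eps,\qquad D(\nu\|\mu^n)\le(1+6\eps)t.
\end{equation}
\end{proposition}

\begin{proof}
If $V=\varnothing$, then $p>0$ means that $F(h)\ge(1-3\eps)u$, and \eqref{plant} applies. So assume that $F(h)<u$. We use Lemma \ref{pin} with $G=F(h,\cdot)$, $v=(1-3\eps)u$, and $Q$ equal to $\mu^V$ conditioned on $G(\bar X)\ge v$. Then $D(Q\|\mu^V)=\log(1/p)$, $w\le L^du$ and $w_{ij}\le L^dF_{ij}(h)$.

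Apart from the $\lfloor t\rfloor$ heaviest pairs in $V$, every pair has $F_{ij}(h)\le R/\lfloor t\rfloor$. By the Cauchy--Schwarz inequality and (F1),
\[
\sum_{i\in V}\Big(\sum_{j\in V\setminus\{i\}}F_{ij}(h)^2\Big)^{1/2}\le2R+\Big(|V|\frac R{\lfloor t\rfloor}d^2u\Big)^{1/2}\le\big(2\eta+d\sqrt{2C\eta}\big)u.
\]
Choose $M$ with $dL^d/\sqrt M\le\eps^2/8$. Then choose $\gamma$ with $M\gamma CJ(L)\le\eps$. Finally choose $\eta$ so that the right side of \eqref{pin2} is at most $\eps^2u/4$. Since $1/(1+\eps)+\eps/4<1$, Markov's inequality gives a realization $\nu_V$ with
\[
D(\nu_V\|\mu^V)\le(1+\eps)\big(\log(1/p)+\eps t\big),\qquad\E_{\nu_V}G(\bar X)\ge(1-4\eps)u.
\]
Extend it by $\mu_{h_i}$ on the support of $h$ and by $\mu$ elsewhere. Apply Lemma \ref{conc} to $g=f(h,\cdot)$, with $Z_i=\bar X_i$ on $V$ and $Z_i=X_i$ elsewhere, and give the exceptional indices the law $\mu_L$. Since $g(\mathbf 1)\le F(h)<u$, the first part of \eqref{goal} follows. By \eqref{budget}, the divergence is at most $(1+\eps)(1+4\eps)t+O(1)$, which gives the second part.
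\end{proof}

\subsubsection{Proof of (\ref{mf})}\label{finish}

\begin{proof}
Now assume also that $\liminf J(x)/x^2=0$. Let $t=\max(\psi_f(u),C'')$ for a large constant $C''$, and take $h,V$ from Proposition \ref{reduce}. Since $\eps$ is arbitrary, it is enough to prove \eqref{goal}. By Proposition \ref{light} we may assume that $R>\eta u$.

Fix a constant $x\ge m$ with $J(x)\ge1$ and $x^2/J(x)\ge4m^2d^2/(\eps\eta)$. For large $t$,
\[
q:=\Big\lfloor\frac{\eps t}{2J(x)}\Big\rfloor\ge\frac{\eps t}{4J(x)}.
\]
Take the $q$ heaviest pairs of a maximizer in \eqref{R}, or all its pairs if there are fewer. Their values $F_{ij}(h)$ sum to at least $qR/t$. Extend $h$ to a profile $h'$ by placing the value $x$ at both members of each chosen pair. A monomial contains at most $d^2$ pairs, so (F3) gives
\[
F(h')\ge\Big(\frac xm\Big)^2\frac{qR}{d^2t}\ge u,\qquad J(h')\le J(h)+2qJ(x)\le(1+4\eps)t.
\]
Now \eqref{goal} follows from \eqref{plant}.
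\end{proof}

\section{Proofs of applications}\label{apps}

We use two standard consequences of the Gibbs variational formula. First, if $\mu$ is unbounded and has a finite exponential moment, then for $y\ge1$,
\begin{equation}\label{contraction}
\Lambda^*(y)=\inf\{D(\nu\|\mu):\nu\text{ has mean }y\}.
\end{equation}
This function is continuous and increasing on $[1,\infty)$ and vanishes only at $1$. Second, under \eqref{weibull},
\begin{equation}\label{DV}
D(\nu\|\mu)\ge(1-\eps)c\int x^\alpha\,d\nu-C_\eps.
\end{equation}
When $\alpha\ge1$, these two facts and Chernoff's bound $\Lambda^*\le J$ give $\Lambda^*(y)\sim cy^\alpha$, so (a) holds.

\subsection{Proof of Theorem \ref{formula}}

Let $\eps'$ be small in terms of $\eps$ and $d$. For multilinear $f$ we have $F(h)=f(y)$, where $y$ equals $h$ on its support and $1$ elsewhere.

\begin{proof}[Proof of the upper bound on $\psi_f$]
Let $y\in[1,\infty)^n$ satisfy $f(y)\ge(1+\eps)u$. In case (b), apply \eqref{plant2} to the profile formed by the entries $y_i>1$.

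In case (a), choose $L_0$ with $J\le(1+\eps')I$ on $[L_0,\infty)$. The entries $y_i\ge L_0$ form a profile $h$, and there we set $\nu_i=\mu_{y_i}$. Round every other entry down to a power $y_i'$ of $1+\eps'$. If $y_i'=1$, set $\nu_i=\mu$. Otherwise choose a compactly supported $\nu_i$, depending only on $y_i'$, with mean at least $y_i'/(1+\eps')\ge1$ and $D(\nu_i\|\mu)\le(1+\eps')I(y_i')$. It is obtained by conditioning a near minimizer in \eqref{contraction} on a large interval.

Only finitely many laws are used outside the support of $h$, so Lemma \ref{conc} applies to $f(h,\cdot)$ with a constant $L$. After changing boundedly many factors to $\mu_L$, we have
\[
\nu\big(f\ge(1-\eps')(1+\eps')^{-2d}f(y)\big)\ge1-\eps',\qquad D(\nu\|\mu^n)\le(1+\eps')\sum_iI(y_i)+C.
\]
We conclude by \eqref{change}. This argument also applies to unbounded sub-Gaussian laws satisfying (a).
\end{proof}

\begin{proof}[Proof of the lower bound on $\psi_f$]
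In case (a), take $\nu$ from \eqref{mf} with $\eps'$, and let $y_i=\max(1,\E_\nu X_i)$. Then $f(y)\ge\E_\nu f\ge(1-\eps')^2u$ and $\sum_iI(y_i)\le D(\nu\|\mu^n)$, which proves the bound.

In case (b), apply Proposition \ref{reduce} with $\eps'$, and with $t$ the maximum of $\psi_f(u)$ and a large constant. Since $p>0$, (F2) gives
\[
(1-3\eps')u\le F(h)+L^d\sum_{i\in V}F_i(h).
\]
So either $F(h)\ge(1-4\eps')u$, or $\sum_{i\in V}F_i(h)>\eps'L^{-d}u$. In the second case, extend $h$ to $h'$ by placing a value $x$ at the $\lfloor\eps't/J(x)\rfloor$ indices of $V$ with the largest $F_i(h)$, or on all of $V$ if it is smaller. As $|V|\le Ct$, (F3) gives $F(h')\ge bux/J(x)$ with $b>0$ independent of $x$. In case (b) we have $\liminf J(x)/x=0$, so a suitable large constant $x$ gives $F(h')\ge u$. In both cases $\Phi_f((1-4\eps')u)\le(1+4\eps')t$.
\end{proof}

\subsection{Proof of Theorem \ref{graphs}}

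Write $\psi=\psi_T(1+\delta)$.

\subsubsection{The case $\alpha\ge\Delta$}

We use Finner's inequality \cite{Fi}. It states that if each coordinate of a product probability space is an argument of at most $\Delta$ of the functions $g_1,\dots,g_l\ge0$, then $\int\prod_jg_j\le\prod_j\|g_j\|_\Delta$. In particular $t_H(W)\le\|W\|_\Delta^{|E|}$.

Since $\Lambda^*(y)\sim cy^\alpha$, a small value of $\int\Lambda^*(W)$ forces a small value of $\|W-1\|_\Delta$. So the infimum in \eqref{dense} is positive. It is clearly finite, and replacing $W$ by $(1+\eps)W$ shows that it is continuous in $\delta$.

Let $W\ge1$ be bounded with $t_H(W)>1+\delta$, and let $y$ consist of its averages over the cells of the $N\times N$ grid. Then $T(y)\to t_H(W)$, and $\sum_{i<j}\Lambda^*(y_{ij})\le\frac12N^2\int\Lambda^*(W)$ by Jensen's inequality. The upper bound in Theorem \ref{formula} shows that $\limsup\psi/N^2$ is at most the infimum.

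For the converse, apply Proposition \ref{reduce} with $t=\max(\psi,\eps N^2)=O(N^2)$. Let $y$ equal $h$ on its support and $1$ elsewhere. Since $J(h)=O(N^2)$ and $\alpha\ge\Delta$, we have $\|y\|_\Delta=O(1)$ for the uniform measure on $[N]^2$.

We bound $R$. Fix distinct edges $e_1,e_2$ of $H$ and a set $\Pi$ of at most $t$ pairs in $V$. The indicator that $\{\varphi(e_1),\varphi(e_2)\}\in\Pi$ depends on three or four vertices, so its mean is $O(1/N)$. Apply Finner's inequality to this indicator and the factors $y_{\varphi(e)}$ with $e\ne e_1,e_2$. Summing over $e_1,e_2$ gives $R=O(N^{-1/\Delta})$.

Thus Proposition \ref{light} provides a product measure $\nu$ satisfying \eqref{goal}. Let $W$ be the step function with values $\max(1,\E_\nu X_{ij})$, equal to $1$ on the diagonal cells. Then
\[
t_H(W)\ge(1-6\eps)(1+\delta)-o(1),\qquad\tfrac12N^2\int\Lambda^*(W)\le(1+6\eps)t.
\]
Letting $N\to\infty$ and then $\eps\to0$ proves \eqref{dense}. \qed

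\subsubsection{A counting lemma}

From now on $\alpha<\Delta$. Let $z$ be a symmetric $N\times N$ matrix with zero diagonal, entries in $\{0\}\cup[1,\infty)$, and $\sum_{i,j}z_{ij}^\alpha\le C_0N^s$. For $\eta\in(0,1)$, define the \emph{core}
\[
\cC:=\Big\{i:\sum_jz_{ij}^\alpha\ge\eta N^s\Big\},\qquad\text{so that }|\cC|\le C_0/\eta.
\]
A \emph{term} is a pair $(\Gamma,\varphi)$ with $\Gamma\subset E$ and $\varphi:[k]\hookrightarrow[N]$. Its value is $N^{-k}\prod_{e\in\Gamma}z_{\varphi(e)}$. The values of all terms sum to $(1+o(1))T(1+z)$. Call a term \emph{bad} if some edge $uv\in\Gamma$ satisfies one of the following:
\begin{itemize}
\item[(i)] $\varphi(u)\notin\cC$ and $\varphi(v)\notin\cC$;
\item[(ii)] $s<1$ and $\varphi(u)\notin\cC$;
\item[(iii)] $\varphi(u)\notin\cC$ and $u$ lies in more than $\alpha$ edges of $\Gamma$;
\item[(iv)] $s\ne1$ and $z_{\varphi(uv)}\le L$.
\end{itemize}
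The other terms are \emph{good}. The next proof is an entropy argument in the spirit of Friedgut and Kahn \cite{FK}.

\begin{lemma}\label{count}
The terms with a given $\Gamma$ have total value at most $C_0^{|\Gamma|/\alpha}$. The bad terms have total value at most $C(\eta^b+N^{-b})$, where $b=b(H,\alpha)>0$ and $C=C(H,\alpha,C_0,L)$.
\end{lemma}

\begin{proof}
Fix $\Gamma$ and a set of maps $\varphi$ whose terms have total value $Y>0$. Choose $\xi$ from this set with probability proportional to its value. Put $\ell=\log N$ and $w_e=\E\log z_{\xi(e)}\ge0$ for $e\in\Gamma$. With $\Ent$ denoting Shannon entropy,
\[
\log Y=\Ent(\xi)-k\ell+\sum_{e\in\Gamma}w_e.
\]
For an ordering of $[k]$, let $a_v\in[0,\ell]$ be the entropy of $\xi_v$ given the earlier coordinates. Then $\sum_va_v=\Ent(\xi)$ and $a_u+a_v\le\Ent(\xi_u,\xi_v)$. These properties survive averaging over orderings. By Jensen's inequality, $\Ent(\xi_u,\xi_v)+\alpha w_{uv}\le\log\sum_{i,j}z_{ij}^\alpha$. Hence
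\begin{equation}\label{sigma}
\sigma_{uv}:=a_u+a_v+\alpha w_{uv}-s\ell\le\log C_0\qquad(uv\in\Gamma).
\end{equation}

For $x,y\in[0,\ell]$, define
\[
\beta(x,y):=s(\ell-\max(x,y))+(s-1)_+|x-y|\ge0.
\]
A direct calculation gives $\beta(x,y)=s\ell-x-y+\zeta(x,y)$, where
\[
\zeta(x,y)=\begin{cases}(2-s)\min(x,y),&s\ge1,\\ \min(x,y)+(1-s)\max(x,y),&s<1.\end{cases}
\]
For any $a'\in[0,\ell]^k$, integrate the inequality $\gamma_S(s)\le0$ over the sets $S=\{v:a'_v<\tau\}$, $\tau\in[0,\ell]$, and drop the edges outside $\Gamma$. This yields
\begin{equation}\label{round}
\sum_{uv\in\Gamma}\beta(a'_u,a'_v)\le\alpha\sum_v(\ell-a'_v).
\end{equation}
Taking $a'=a$, we get
\begin{equation}\label{master}
\alpha\log Y\le\sum_{uv\in\Gamma}\big(\alpha w_{uv}-\beta(a_u,a_v)\big)=\sum_{uv\in\Gamma}\big(\sigma_{uv}-\zeta(a_u,a_v)\big).
\end{equation}
Together with \eqref{sigma}, this proves the first assertion.

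Now fix an edge $uv\in\Gamma$ and one of (i)--(iv), and take the set of maps satisfying that condition. Let $a$ be the average over two orderings, one starting with $u,v$ and the other with $v,u$. Then $a_u+a_v=\Ent(\xi_u,\xi_v)$ and $a_u\ge\frac12\Ent(\xi_u)$. If $\xi_u\notin\cC$ always, then Jensen's inequality conditionally on $\xi_u$ gives $\Ent(\xi_v\mid\xi_u)+\alpha w_{uv}\le s\ell+\log\eta$. Therefore
\begin{equation}\label{spread}
a_u\ge\tfrac12\big(\sigma_{uv}+\log(1/\eta)\big).
\end{equation}
In case (i), \eqref{spread} holds for both $a_u$ and $a_v$, and $\zeta(a_u,a_v)\ge\min(1,2-s)\min(a_u,a_v)$. In case (ii), $\zeta(a_u,a_v)\ge(1-s)a_u$. In case (iii), let $j>\alpha$ be the degree of $u$ in $\Gamma$. Apply \eqref{round} with $a'_u=0$ and $a'=a$ elsewhere, and use $\beta(x,y)\ge s\ell-x-y$. This gives
\[
\alpha\log Y\le\sum_{e\in\Gamma}\sigma_e-(j-\alpha)a_u.
\]
So in all three cases there is $b'=b'(H,\alpha)\in(0,1]$ with
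\[
\alpha\log Y\le\sum_{e\in\Gamma}\sigma_e-b'\big(\sigma_{uv}+\log(1/\eta)\big)\le O(1)-b'\log(1/\eta).
\]
In case (iv), $w_{uv}\le\log L$, and $a_u+a_v\le s\ell+\log C_0$ by \eqref{sigma}. Hence $\beta(a_u,a_v)\ge s(1-s)\ell-O(1)$ if $s<1$. If $s>1$, then
\[
\beta(a_u,a_v)\ge(s-1)(\ell-\min(a_u,a_v))\ge(s-1)(1-s/2)\ell-O(1).
\]
Thus \eqref{master} gives $Y\le CN^{-b}$. Summing over the finitely many choices finishes the proof.
\end{proof}

\subsubsection{Final calculation}

We begin with two observations. If $s\ge1$, $S\in\cS$ and $v\notin S$, then $v$ has at most $\alpha$ neighbours in $S$, because $\gamma_{S\cup\{v\}}(s)\le\gamma_S(s)$. Also, the infimum in \eqref{local} is finite and continuous in $\delta$. Indeed, multiplying $A$ by $1+\eps$, and $g$ too if $s>1$, multiplies $P$ by at least $1+\eps$ and the cost by at most $(1+\eps)^\alpha$.

\begin{proof}[Proof of the upper bound on $\psi$]
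Take a template of finite cost with $P(A,\pi)>\delta$. Define a profile on the edges inside $[r]$ by $h_{ij}=A_{ij}N^{s/\alpha}$, omitting zero entries.

If $s>1$, we may assume by rounding down that $\pi$ has finite support. Assign vectors $g(v)$ to the vertices $v>r$ so that their empirical law tends to $\pi$, and add the nonzero entries $h_{iv}=g_i(v)N^{(s-1)/\alpha}$. For $s\ne1$ we now have $J(h)=(\cost(A,\pi)+o(1))N^s$. The maps with $\varphi^{-1}([r])\in\cS\cup\{\varnothing\}$ show that $F(h)\ge1+P(A,\pi)-o(1)$. So \eqref{plant2} gives $\limsup\psi/N^s\le\cost(A,\pi)$.

If $s=1$, let $Q$ give the law $\mu_{h_{ij}}$ to the edges in the support of $h$, the law $\pi$ to each column $(X_{iv})_{i\le r}$ with $v>r$, and the law $\mu$ to all other edges, independently. Its divergence is $(\cost(A,\pi)+o(1))N$. Fix $\delta'\in(\delta,P(A,\pi))$. Consider the event that the conditional mean of $T$, given the edges meeting $[r]$, is at least $1+\delta'$. By the law of large numbers its $Q$-probability tends to $1$. Apply \eqref{change} to this event. Then apply \eqref{plant2}, with the empty profile, to the remaining edges. This gives the same bound.
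\end{proof}

The construction also shows that the infimum is positive. Apply the first part of Lemma \ref{count} to the matrices $h$ above. For $s\ne1$ it gives $P(A,\pi)\le C\cost(A,\pi)^{1/\alpha}$ whenever the cost is at most $1$. For $s=1$ the same bound holds. In that case every $S\in\cS$ spans an edge, and the integrals in $P$ are bounded by \eqref{DV} and H\"older's inequality.

\begin{proof}[Proof of the lower bound on $\psi$]
Apply Proposition \ref{reduce} with $t=\max(\psi,\eps N^s)=O(N^s)$, taking $L$ so large that $J(x)\ge(1-\eps)cx^\alpha$ for $x\ge L$. Let $y$ equal $h$ on its support, $L$ on $V$, and $1$ elsewhere. Then $z=y-1$ satisfies the hypotheses of Lemma \ref{count} with $C_0$ independent of $N$. Fix $\eta$ so that the bad terms have total value at most $\eps+o(1)$, and let $r=|\cC|=O(1)$. For a term, write $S=\varphi^{-1}(\cC)$. We will find a template indexed by $\cC$ with
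\begin{equation}\label{template}
1+P(A,\pi)\ge(1-3\eps)(1+\delta)-2\eps-o(1),\qquad\cost(A,\pi)\le\frac{1+3\eps}{1-\eps}\cdot\frac t{N^s}+o(1).
\end{equation}
Letting $N\to\infty$ and then $\eps\to0$ will complete the proof.

\emph{The case $s\ne1$.} Since $p>0$, we have $T(y)\ge(1-3\eps)(1+\delta)$. By (iv), in a good term every edge of $\Gamma$ is mapped into the support of $h$. Extend $h$ by zero, and let $A_{ij}=h_{ij}N^{-s/\alpha}$ for $i,j\in\cC$. If $s<1$, let $\pi=\delta_{(1,\dots,1)}$. If $s>1$, let $\pi$ be the law of $g(v)$ for $v$ uniform in $[N]$, where
\[
g_i(v)=h_{iv}N^{-(s-1)/\alpha}\,1\{v\notin\cC\}.
\]
The cost is at most $cN^{-s}\sum_eh_e^\alpha$, so \eqref{budget} gives the second part of \eqref{template}.

The terms with $\Gamma=\varnothing$ contribute at most $1$. Consider the good terms with given $\Gamma\ne\varnothing$ and $S$. All edges of $\Gamma$ meet $S$, and they lie inside $S$ if $s<1$. Suppose that $e'$ of them lie inside $S$ and $\partial'$ leave $S$. These terms contribute at most
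\begin{equation}\label{power}
N^{(se'+(s-1)_+\partial'-\alpha|S|)/\alpha}
\end{equation}
times the expression indexed by $S$ in the definition of $P(A,\pi)$, with $E$ replaced by $\Gamma$. That expression is $O(1)$ by H\"older's inequality, since (iii) leaves at most $\alpha$ factors in each integral. The exponent in \eqref{power} is negative unless $S\in\cS$, $e'=e(S)$, and, when $s>1$, $\partial'=\partial(S)$. In that case it is zero. Hence $T(y)\le1+P(A,\pi)+\eps+o(1)$, which proves \eqref{template}.

\emph{The case $s=1$.} Given $X_V$, let $x\le y$ equal $h$ on its support, $\bar X_V$ on $V$, and $1$ elsewhere. Put $A_{ij}=y_{ij}N^{-1/\alpha}$ for $i,j\in\cC$, and
\[
M_K=\frac1{N-r}\sum_{v\notin\cC}\prod_{i\in K}x_{iv}\qquad(K\subset\cC,\ |K|\le\alpha).
\]
The $A_{ij}$ are bounded, and so are the $M_K$, by H\"older's inequality. Let $P(A,M)$ denote $P$ with the integrals replaced by the corresponding $M_K$.

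Expand $T(x)$ using $x_e=\min(x_e,1)+(x_e-1)_+$, and let $\Gamma$ be the set of edges at which the second summand is chosen. Up to the factor $1+o(1)$, each resulting product is at most the value of the term $(\Gamma,\varphi)$ for $z$. So the bad terms contribute at most $\eps+o(1)$. The good terms with $S=\varnothing$ contribute at most $1$. Those with $S\notin\cS\cup\{\varnothing\}$ contribute $o(1)$, as in \eqref{power}. For $S\in\cS$, summing over all sets $\Gamma$ of edges meeting $S$ restores the factors $x_e$ on those edges. Therefore
\[
T(x)\le1+P(A,M)+\eps+o(1).
\]

Divide the range of $M$ into $O(1)$ boxes on each of which $P(A,\cdot)$ varies by at most $\eps$. For some box, the event that $T(x)\ge(1-3\eps)(1+\delta)$ and $M$ lies in that box has probability at least $p/O(1)$. Let $Q$ be the law of the edge weights conditioned on this event and on $X_e\ge h_e$ for all $e$ in the support of $h$. Let $\pi$ be the average over $v\notin\cC$ of the laws of $(X_{iv})_{i\in\cC}$ under $Q$.

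We have $\int\prod_{i\in K}g_i\,d\pi\ge\E_QM_K$, and $\E_QM$ lies in the closure of the chosen box. This gives the first part of \eqref{template}. By superadditivity and convexity of the divergence,
\[
\sum_{e\subset\cC}J(h_e)+(N-r)D(\pi\|\mu^r)\le D(Q\|\mu^n)\le J(h)+\log(1/p)+O(1),
\]
where the sum is over the support of $h$. The other entries of $A$ are $o(1)$. So \eqref{budget} gives the second part of \eqref{template}.
\end{proof}

\subsection{Proof of Theorem \ref{aps}}

\begin{proof}
Let $z\ge0$ be finitely supported, and let $K\subset\{0,\dots,k-1\}$ have size $j\ge2$. Arrange $K$ in a cycle, and write $\prod_{l\in K}z(a+lb)$ as the product of $(z(a+lb)z(a+l'b))^{1/2}$ over the $j$ consecutive pairs $l,l'$. Any two terms determine a progression, so H\"older's inequality gives
\begin{equation}\label{holder}
\sum_{a,b}\prod_{l\in K}z(a+lb)\le\Big(\sum_az(a)^{j/2}\Big)^2.
\end{equation}
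Taking $j=k$ shows that $\kappa\le1$, and clearly $\kappa>0$.

Let $\psi$ denote the left side in the theorem, and note that $\E U(X)$ has order $n^2$. Take a near maximizer in the definition of $\kappa$, translate it into $[n]$, and scale it to a profile $h$ with $U(h)=(\delta+\eps)\E U(X)$. Then $F(h)\ge(1+\delta+\eps-o(1))\E U(X)$. The required upper bound on $\psi$ follows from \eqref{plant2}.

For the lower bound, apply Proposition \ref{reduce} with $t=\max(\psi,\eps n^{2\alpha/k})=O(n^{2\alpha/k})$. Let $z$ equal $h-1$ on the support of $h$, $L-1$ on $V$, and $0$ elsewhere. Its nonzero values are at least $1$ and $\sum_az(a)^\alpha=O(t)$. So $\sum_az(a)^\rho=O(t^{\max(1,\rho/\alpha)})$ for every $\rho>0$.

Expand $U(1_{[n]}+z)$ according to the number $j$ of factors $z$. The part with $j=0$ is $\E U(X)$. The part with $j=1$ is $O(nt^{\max(1,1/\alpha)})=o(n^2)$. By \eqref{holder}, each part with $2\le j<k$ is $O(t^{\max(2,j/\alpha)})=o(n^2)$. The same estimate with $j=k-1$ bounds the products of $k$ factors $z$ that use a point of $V$, since $z\le L$ there. As $p>0$, we conclude that
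\[
(1-3\eps)(1+\delta)\E U(X)\le\E U(X)+\kappa\Big(\sum_ih_i^\alpha\Big)^{k/\alpha}+o(n^2).
\]
For large $L$ we have $(1-\eps)c\sum_ih_i^\alpha\le J(h)\le(1+3\eps)t$. Letting $n\to\infty$ and then $\eps\to0$ finishes the proof.
\end{proof}

\end{document}
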